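# Saturation of the Domain Width in Two-Dimensional Phase Separation under Shear Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the anisotropic growth of a conserved order parameter in two-dimensional shear flow. First, we treat the Kawasaki Ising model with sliding layers. Next, we treat the sharp-interface model of the late stage. In both, the domain width is bounded in terms of the shear rate $\gamma$ and the ratio of two lengths measured along the flow. Dynamical scaling keeps this ratio bounded, and the transverse growth exponent is then zero, on the lattice at zero temperature and in the sharp-interface model. In the latter, the width is at most of order $\gamma^{-1/3}$. If the pattern also ages in the usual way, the exponent along the flow is exactly one.

## 1. Introduction

A mixture quenched into its coexistence region forms domains whose size grows as a power of time. For a conserved order parameter at rest the exponent is $1/3$ [1]. A shear flow $v_x=\gamma y$ stretches the domains [2], and two exponents are needed, $\alpha_x$ along the flow and $\alpha_y$ across it.

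In two dimensions their values have remained in dispute. Okabe, Miyajima, Ito and Kawakatsu [3] estimated $(\alpha_x,\alpha_y)=(0.7,0.1)$ by Monte Carlo simulation. The one-loop treatment of the time-dependent Ginzburg–Landau (TDGL) model gives $(5/4,1/4)$ [4,5], and a renormalization group argument gives $(4/3,1/3)$ [6].

The closest work to ours is that of Berthier [7]. His TDGL simulations gave effective values of $\alpha_x$ between $1.0$ and $1.35$. He proposed the asymptotic values $(1,0)$, supported by a heuristic balance between stretching and retraction of the domains. Bray and Cavagna [8] had found the same law, up to logarithms, in an approximate theory of nonconserved ordering. To our knowledge it has not been derived for conserved dynamics. Rigorous work on shear, such as Ref. [9], concerns the approach to stripes on a fixed torus and gives no growth exponents.

Here we derive this law from inequalities that hold without any scaling assumption. As in the work of Kohn and Otto [10] on unsheared systems, the inequalities are one-sided. The idea is that a thick pattern has to be rebuilt within the time in which the shear would thin it, while interfaces that are flat and parallel contribute nothing to the rebuilding. We carry this out for the lattice model of Ref. [3] and then for the sharp-interface model. Scaling hypotheses enter only when the inequalities are converted into exponents.

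## 2. Lattice Model under Shear Flow

We use the model of Ref. [3], in continuous time on the infinite square lattice. The spins $\sigma(X,y)=\pm1$ are labeled by their position $X$ within the layer $y$, and the energy is $-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j$. The slides are counted by independent Poisson processes $N_y(t)$ of rate $\gamma>0$. At time $t$ the upper neighbor of $(X,y)$ is $(X-N_y(t),y+1)$.

Each bond attempts a Kawasaki exchange at unit rate, with Metropolis acceptance at temperature $T$. At $T=0$ only exchanges that do not raise the energy are accepted. The initial spins are independent and unbiased.

For a separation $\mathbf a$ in the laboratory frame, let

$$G(\mathbf a,t)=\langle|\sigma(\mathbf r+\mathbf a)-\sigma(\mathbf r)|\rangle=1-C(\mathbf a,t),\tag{2.1}$$

where $C$ is the equal-time correlation function. The function $G$ is even and subadditive in $\mathbf a$. We measure the length and the width of the domains by the densities of broken bonds,

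$$1/R_x=G(\mathbf e_x),\qquad 1/R_\perp=G(\mathbf e_x)+G(\mathbf e_y).\tag{2.2}$$

The exponents of $R_x$ and $R_\perp$ are $\alpha_x$ and $\alpha_y$.

The correlation length $\xi(t)$ is the smallest $x>0$ with $G(x\mathbf e_x,t)\ge1/2$. It is finite. Indeed, given the slides, the spins of a layer are a translation-covariant function of independent clocks and initial spins. They therefore decorrelate at large distance, and their mean is zero by symmetry.

Since the lengths may oscillate [6], we put

$$\hat R(t)=\inf_{t'\ge t}R(t'),\qquad P(t)=\xi(t)/\hat R_x(t).\tag{2.3}$$

Subadditivity gives $G(x\mathbf e_x)\le x/R_x$, so $P\ge1/2$. We use dynamical scaling in the following weak form:

$$P(t)\le P_0\quad\text{for all large }t.\tag{S}$$

To see that this is the usual hypothesis, suppose that $C(\mathbf a,t)$ is a fixed function of $M(t)\mathbf a$ for some matrix $M(t)$, with Porod's linear law at short distance. Then $\xi$ and $R_x$ are both proportional to $1/|M\mathbf e_x|$. Thus (S) holds, provided $R_x$ never drops by more than a fixed factor. This includes the scaling form of Ref. [6] and the tilted form of Ref. [7].

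**Theorem 1.** *For all $T\ge0$ and $t\geq0$,*

$$\hat R_\perp\le\max\Big\{64P,\ \frac{2560}{\gamma}\big(P+\xi e^{-4J/T}\big)\Big\}.\tag{2.4}$$

*At $T=0$ we also have $\int_0^\infty dt/R_x=\infty$.*

*Proof.* We measure the change of the pattern in the frame of the layers by

$$W(s,t)=\langle|\sigma(X,y,t)-\sigma(X,y,s)|\rangle .$$

We first bound $W$ from above. A horizontal bond is broken with probability $1/(2R_x)$, and only then can its exchange change a spin. Consider next a vertical bond with unlike spins. With probability at most $2/R_x$, one of the four adjacent horizontal bonds is broken. Otherwise the exchange breaks all four and repairs at most two vertical bonds, so it costs at least $4J$. A given spin therefore changes at a mean rate of at most $5/R_x+2e^{-4J/T}$, and

$$W(s,t)\le\int_s^t\Big(\frac{10}{R_x}+4e^{-4J/T}\Big)dt'.\tag{2.5}$$

We now bound $W$ from below. We may assume $\hat R_\perp\ge64P$. Then $\hat R_\perp\ge32$, and $\hat R_x\ge\hat R_\perp$ gives $\sqrt\xi\le\hat R_x/8$. Put

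$$\ell=\lfloor\hat R_\perp/16\rfloor\ge\hat R_\perp/32,\qquad \tau=\xi/(\gamma\ell).$$

Then $G(\ell\mathbf e_y)\le1/16$ at both $t$ and $t+\tau$.

During this interval, two layers a distance $\ell$ apart are displaced by a Poisson number $N$ with mean $\xi$, independent of the configuration at time $t$. Two sites with separation $(-N,\ell)$ at time $t$ are vertically aligned at time $t+\tau$. Given the slides, the process is invariant under translations in $X$, so each of the two spins changes on average by $W(t,t+\tau)$. With $\mathbb E$ the average over $N$, we obtain

$$\mathbb E\,G((-N,\ell),t)\le\tfrac1{16}+2W(t,t+\tau).$$

Subadditivity and $\mathbb E|N-\xi|\le\sqrt\xi$ now give

$$\tfrac12\le G(\xi\mathbf e_x,t)\le\frac{\sqrt\xi}{\hat R_x}+G(\ell\mathbf e_y,t)+\mathbb E\,G((-N,\ell),t)\le\tfrac14+2W(t,t+\tau).$$

Hence $W(t,t+\tau)\ge1/8$. Inserting this and $\tau\le32\xi/(\gamma\hat R_\perp)$ into (2.5) gives (2.4).

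Finally, the slides preserve horizontal separations, so $G(x\mathbf e_x,t)\le x/R_x(t')+2W(t,t')$ for $t'>t$. Taking $x=\xi(t)$, we find

$$R_x(t')\ge4\xi(t)\quad\Longrightarrow\quad W(t,t')\ge1/8.\tag{2.6}$$

Suppose that $T=0$ and $1/R_x$ is integrable. By (2.5) there is a $t$ with $W(t,t')<1/8$ for all $t'>t$. Integrability also makes $R_x$ unbounded at late times, which contradicts (2.6). ∎

At $T=0$, the theorem gives $\alpha_x\le1$ with no assumption. Under (S) it gives $\liminf R_\perp\le P_0\max(64,2560/\gamma)$. Since $R_\perp\ge1/4$, this means $\alpha_y=0$. At $T>0$ the thermal term is unimportant as long as $\hat R_x\le e^{4J/T}$.

Ref. [3] measured second moments of the structure factor. The average of $2-\cos k_x-\cos k_y$ with the normalized structure factor is $1/R_\perp$. The larger principal moment over the Brillouin zone therefore obeys $\langle k_+^2\rangle\ge1/R_\perp$. At $T=0$ and under (S), it cannot tend to zero, so a decay like the reported $t^{-0.2}$ can only be a transient. The constants in (2.4) are too large for a numerical comparison with those data, which were taken at $T=0.6J$.

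## 3. Sharp-Interface Model under Shear Flow

When the domains are much wider than their walls, the noiseless TDGL model reduces to the Mullins–Sekerka model [11]. The order parameter is $u=\pm1$, and it changes sign across the interface $\Gamma$. In suitable units,

$$\partial_tu+\gamma y\,\partial_xu=\nabla^2\mu,\qquad \nabla^2\mu=0\ \text{ off }\Gamma,\qquad \mu=\kappa\ \text{ on }\Gamma,\tag{3.1}$$

where $\kappa$ is the curvature, positive for a disc of the $+$ phase. This model is harder than the lattice model, because $\mu$ is nonlocal and a flat interface moves in response to distant curved ones.

We consider an ensemble that is statistically homogeneous in the frame moving with the flow. The lengths are

$$\frac1{R_\perp}=\langle|\nabla u|\rangle,\qquad\frac1{R_x}=\langle|\partial_xu|\rangle,\qquad\frac1{R_\parallel}=\min_{|\mathbf e|=1}\langle|\mathbf e\cdot\nabla u|\rangle .\tag{3.2}$$

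Thus $R_\perp\le R_x\le R_\parallel$, and $R_\parallel$ measures the long axis of the domains, whatever their tilt. We define $G$, $\xi$, $\hat R$ and $P$ as in Sec. 2, and put

$$W(s,t)=\langle|u(x+\gamma(t-s)y,y,t)-u(x,y,s)|\rangle,\qquad D=\langle|\nabla\mu|^2\rangle .$$

The implication (2.6) holds with the same proof.

By a solution we mean a pair $(u,\mu)$ with $R_\perp(0)>0$ and the following properties.

1. The field $u$ is continuous in time in $L^1_{\rm loc}$, and the first equation of (3.1) holds in the sense of distributions.
2. At almost every time, $\Gamma$ is a locally finite union of disjoint smooth curves without ends. The potential $\mu$ is continuous and obeys the other two equations.
3. For $s<t$,

$$\frac1{R_\perp(t)}+\int_s^tD\,dt'\le\frac1{R_\perp(s)}+\gamma\int_s^t\frac{dt'}{R_x}.\tag{3.3}$$

For smooth motion, (3.3) follows from the energy balance $\frac d{dt}R_\perp^{-1}=-D-\gamma\langle n_xn_y|\nabla u|\rangle$, where $\mathbf n$ is the unit normal. Domains may merge, break or vanish, provided these events do not create interface length. Our bounds apply to every such solution; we do not address existence. Below, $K$ denotes absolute constants that may change from line to line.

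**Theorem 2.** *Let $\xi(t)$ be finite at every finite time.*

*(a) At every time with $\hat R_\perp>0$,*

$$\gamma\hat R_\perp^{\,3}\le KP^3\,\hat R_x/\hat R_\parallel\le KP^3.\tag{3.4}$$

*(b) $\int_0^\infty dt/R_x=\infty$.*

*(c) Suppose that (S) holds and $R_0=\liminf_{t\to\infty} R_\perp>0$. Then*

$$R_0\le KP_0\,\gamma^{-1/3},\qquad\liminf_{t\to\infty}\frac{R_\parallel(t)}t\le\frac{KP_0^3}{R_0^2}.\tag{3.5}$$

*(d) Suppose in addition that, for some $\eta>0$ and all large $t$, $W(t,t')<1/8$ whenever $t\le t'\le(1+\eta)t$. Then $R_x\ge\eta\gamma R_0t/(16P_0)$ for all large $t$.*

The hypothesis of (d) is simple aging. It holds if the autocorrelation $1-W(t,t')$ tends uniformly to a continuous function of $t'/t$.

The theorem rests on the following replacement for (2.5).

**Proposition.** *For every solution and all $s<t$,*

$$W(s,t)^3\le K\Big(\frac1{R_\perp(s)}+\gamma\int_s^t\frac{dt'}{R_x}\Big)^2\int_s^t\frac{dt'}{R_\parallel}.\tag{3.6}$$

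With $R_\perp$ in place of $R_\parallel$, this is a time-continuity estimate of a familiar kind (compare Refs. [10,12]), and it allows the width to grow as $t^{1/3}$. The new point is that the last factor contains the *long* axis. We prove it through two lemmas at a fixed time.

Fix a smooth radial probability density $\rho$ supported in the unit disc. Let $k=\rho*\rho$, $k_r=r^{-2}k(\cdot/r)$, $u_r=k_r*u$ and $\mu_r=k_r*\mu$. We also average the potential along horizontal segments,

$$\bar\mu(x,y)=\int\chi(a)\,\mu(x+a,y)\,da .$$

Here $\chi$ is supported in $[-1,1]$, has unit integral, and has $C^1$ norm below a fixed absolute constant. It need not be positive. The first lemma says that $\bar\mu$ cannot take intermediate values at a nearly horizontal interface.

**Lemma 1.** *Let $Q=(-4,4)^2$ and $q=\int_Q(|\nabla\mu|^2+|\partial_xu|)$. There are absolute constants $K_1,\delta>0$ with the following properties.*

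*(i) If $\Gamma$ meets the segment $[-1,1]\times\{0\}$ and $|\bar\mu(0)|\le1$, then $|\bar\mu(0)|\le K_1q$.*

*(ii) If $|u_1(0)|\le1/2$ and $q\le\delta$, then $|\bar\mu|\le1/2$ on $[-2,2]^2$.*

*Proof.* We take $\delta\le1$ small and $K_1\ge1/\delta$, so only the case $q\le\delta$ needs proof. We use $q$ only as an upper bound for the integral and may assume it positive.

The Schwarz inequality gives, for $|x|\le2$ and $|y|,|y'|<4$,

$$|\bar\mu(x,y)-\bar\mu(x,y')|\le K|y-y'|^{1/2}q^{1/2}.\tag{3.7}$$

Together with the Poincaré inequality in $Q$, this gives

$$\|\mu-\bar\mu(0)\|_{L^2(Q)}\le Kq^{1/2}.\tag{3.8}$$

Let $\Sigma$ be a component of $\Gamma\cap Q$ containing a point of height $y_0$, with $|y_0|\le2$. Since $\int_Q|\partial_xu|=2\int_{\Gamma\cap Q}|dy|$, it lies in the strip $|y-y_0|\le q/2$. So it is closed, or has both ends on one vertical side of $Q$, or joins the two vertical sides. In the last case we call it *crossing*.

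*Crossing arcs.* Orient $\Sigma$ from left to right, and let $\vartheta$ be its tangent angle, so that $d\vartheta=\pm\mu\,ds$. For $|x_0|\le2$ write $\chi=\chi(x-x_0)$. Integration by parts gives

$$\Big|\int_\Sigma\chi\mu\,dx\Big|=\Big|\int_\Sigma\chi\,d(\sin\vartheta)\Big|=\Big|\int_\Sigma\chi'\cos\vartheta\,dy\Big|\le Kq .$$

Let $\Omega$ be the part of $Q$ between $\Sigma$ and the line $y=y_0-q$. Its area is at most $12q$. By Green's theorem,

$$\Big|\int_\Sigma\chi\mu\,dx-\bar\mu(x_0,y_0-q)\Big|=\Big|\int_\Omega\chi\,\partial_y\mu\Big|\le Kq .$$

With (3.7) we conclude that

$$|\bar\mu(x_0,y_0)|\le Kq\qquad(|x_0|\le2).\tag{3.9}$$

*Proof of (i).* Let $\Sigma$ be a component meeting the segment. By (3.9), it suffices to show that $\Sigma$ is crossing. Suppose it is not. Let $\Lambda$ be its length, and $\Omega$ the region it encloses, together with the piece of the side between its ends if it has ends.

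Let $\mathbf w=\mathbf r-\mathbf r_0$, where $\mathbf r_0$ is an end of $\Sigma$, or any of its points if it is closed. Then $|\mathbf w|\le\Lambda$ on $\Omega$, and $|\Omega|\le\min(8q,\pi\Lambda^2)$. With $\mathbf T$ the unit tangent,

$$\frac d{ds}(\mathbf w\cdot\mathbf T)=1\pm\mu\,\mathbf w\cdot\mathbf n .$$

We integrate this along $\Sigma$. For a closed curve there is no boundary term. Otherwise the boundary term is at most $q/2$, while $\Lambda\ge6$. Since $\mathbf w$ is tangent to the piece of the side, the divergence theorem gives

$$\frac\Lambda2\le\Big|\int_\Omega(2\mu+\mathbf w\cdot\nabla\mu)\Big|\le2\sqrt\pi\,\Lambda\|\mu\|_{L^2(\Omega)}+\sqrt8\,\Lambda q .$$

By (3.8), $|\bar\mu(0)|\le1$ and $|\Omega|\le8q$, we have $\|\mu\|_{L^2(\Omega)}\le Kq^{1/2}$. Hence $1/2\le Kq^{1/2}$, which is false for small $\delta$.

*Proof of (ii).* The horizontal cross-sections of $Q$ that meet $\Gamma$ have heights in a set of measure at most $q/2$. On every other cross-section $u$ is constant. If this constant were the same for all such cross-sections with $|y|\le2$, we would have $|u_1(0)|\ge1-Kq>1/2$. So two of them carry opposite signs.

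A vertical segment joining these two, and transverse to $\Gamma$, meets $\Gamma$ an odd number of times. Every component that it meets is confined between the two cross-sections, and a non-crossing one is met an even number of times. Hence there is a crossing arc with $|y_0|\le2$. Now (3.9) and (3.7) give $|\bar\mu|\le Kq^{1/2}\le1/2$ on $[-2,2]^2$. ∎

The second lemma turns this local statement into a bound on the mean flux. Its proof uses a form of Kato's inequality [13].

**Lemma 2.** *For every $r>0$,*

$$\big\langle\mathbf 1_{\{|u_r|\le1/2\}}\,|\nabla^2\mu_r|\big\rangle\le K\Big(rD+\frac1{r^2R_\parallel}\Big).\tag{3.10}$$

*Proof.* The static conditions in (3.1) are invariant under rotations, and under the rescaling $u\to u(r\,\cdot)$, $\mu\to r\mu(r\,\cdot)$. We may therefore take $r=1$ and put the $x$ axis along the minimizing direction in (3.2). Write $H=D+1/R_\parallel$, and assume it is finite.

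Let $q(\mathbf p)$ be the integral of Lemma 1 over $\mathbf p+Q$, so that $\langle q\rangle=64H$. Take a smooth, compactly supported $\omega\ge\mathbf 1_Q$ and put

$$\epsilon=K_1\,\omega*(|\nabla\mu|^2+|\partial_xu|).$$

Then $\epsilon$ is smooth, $\epsilon\ge K_1q$, and $\langle\epsilon+|\nabla^2\epsilon|\rangle\le KH$.

Choose a smooth odd function $f$ with $0\le f'\le1$, such that $f(z)=z$ for $|z|\le1/2$ and $f$ is constant for $z\ge1$. Put $v=f(\bar\mu)-\epsilon$.

Consider a point where $v>0$, so that $\bar\mu>K_1q$ there. If $\bar\mu\le1$, Lemma 1(i) shows that the averaging segment misses $\Gamma$, and $\bar\mu$ is harmonic near the point. If $\bar\mu>1$, then $f(\bar\mu)$ is constant near the point. In both cases $v$ is smooth there, and

$$|\nabla^2v|\le h:=K|\nabla\bar\mu|^2+|\nabla^2\epsilon|,\qquad\langle h\rangle\le KH .$$

Let $\theta$ be smooth and convex, with $0\le\theta'\le1$, and zero on a neighborhood of $(-\infty,0]$. Then $\theta(v)$ is bounded and smooth everywhere, and $\nabla^2\theta(v)\ge-h$. By homogeneity $\langle\nabla^2\theta(v)\rangle=0$, so $\langle|\nabla^2\theta(v)|\rangle\le2\langle h\rangle$. We convolve with $\rho$ and let $\theta$ tend uniformly to the positive part:

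$$\big\langle|(\nabla^2\rho)*(f(\bar\mu)-\epsilon)_+|\big\rangle\le KH .$$

The same bound holds with $-\bar\mu$ in place of $\bar\mu$. The difference of the two positive parts is within $\epsilon$ of $f(\bar\mu)$. Therefore

$$\big\langle|(\nabla^2\rho)*f(\bar\mu)|\big\rangle\le KH.\tag{3.11}$$

We next remove $f$. Let $|u_1(\mathbf p)|\le1/2$, and let $\mathbf p'=\mathbf p-b\,\mathbf e_y$ with $|b|\le1$. If $q(\mathbf p)\le\delta$, Lemma 1(ii) gives $f(\bar\mu)=\bar\mu$ on the unit disc about $\mathbf p'$. If $q(\mathbf p)>\delta$, moving one derivative onto $\bar\mu$ gives

$$|(\nabla^2\rho)*\bar\mu|(\mathbf p')\le Kq(\mathbf p)^{1/2}\le Kq(\mathbf p).$$

Together with (3.11), the two cases yield

$$\big\langle\mathbf 1_{\{|u_1(\mathbf p)|\le1/2\}}\,|(\nabla^2\rho)*\bar\mu|(\mathbf p-b\,\mathbf e_y)\big\rangle\le KH.\tag{3.12}$$

Finally, $\nabla^2\mu_1(\mathbf p)$ is the integral over $|b|\le1$ of $(\nabla^2\rho)*\bar\mu$ at $\mathbf p-b\,\mathbf e_y$, where $\bar\mu$ is formed with the kernel $\chi_b=\rho(\cdot,b)$. Let $m_b=\int\chi_b$, and fix one smooth kernel $\chi^0$ of unit integral supported in $[-1,1]$. Then

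$$\chi_b=[\chi_b+(1-m_b)\chi^0]-(1-m_b)\chi^0$$

is a bounded combination of two admissible kernels. So (3.12) holds for $\chi_b$, uniformly in $b$, and integration over $b$ proves (3.10). ∎

*Proof of the Proposition.* Convolving (3.1) with $k_r$ gives

$$(\partial_t+\gamma y\,\partial_x)u_r=\nabla^2\mu_r+\gamma\,(y\,k_r)*\partial_xu .$$

The mean modulus of the last term is at most $2\gamma r/R_x$.

Let $F(z)=\max(-1,\min(1,2z))$. Since $F(u)=u$, we have

$$\langle|F(u_r)-u|\rangle\le2\langle|u_r-u|\rangle\le4r/R_\perp .$$

Along the flow lines, $F(u_r)$ changes only where $|u_r|\le1/2$, and at most twice as fast as $u_r$. Lemma 2 therefore gives

$$W(s,t)\le\frac{4r}{R_\perp(s)}+\frac{4r}{R_\perp(t)}+K\int_s^t\Big(rD+\frac{\gamma r}{R_x}+\frac1{r^2R_\parallel}\Big)dt'.$$

By (3.3),

$$W(s,t)\le Kr\Big(\frac1{R_\perp(s)}+\gamma\int_s^t\frac{dt'}{R_x}\Big)+\frac K{r^2}\int_s^t\frac{dt'}{R_\parallel}.$$

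Minimizing over $r$ gives (3.6). ∎

*Proof of Theorem 2.* (a) Put $\ell=\hat R_\perp/8$ and

$$\tau=\frac\xi{\gamma\ell}=\frac{8\xi}{\gamma\hat R_\perp},$$

all evaluated at time $t$. Then $G(\ell\mathbf e_y)\le1/8$ from time $t$ on. In the time $\tau$ the flow carries the separation $(-\xi,\ell)$ to $(0,\ell)$. Hence

$$\tfrac12\le G(\xi\mathbf e_x,t)\le G(\ell\mathbf e_y,t)+G(\ell\mathbf e_y,t+\tau)+2W(t,t+\tau),$$

and so

$$W(t,t+\tau)\ge1/8.\tag{3.13}$$

On an interval $[t,t+\Delta]$ with $\Delta\le\tau$, the bracket in (3.6) is at most $(1+8P)/\hat R_\perp\le10P/\hat R_\perp$. Thus

$$\Delta\le\tau\ \text{ and }\ W(t,t+\Delta)\ge\tfrac18\quad\Longrightarrow\quad\hat R_\parallel\hat R_\perp^{\,2}\le KP^2\Delta.\tag{3.14}$$

Taking $\Delta=\tau$ and using $\xi=P\hat R_x$ gives (3.4).

(b) Suppose that $1/R_x$ is integrable. Then $1/R_\perp$ is bounded by (3.3), and $1/R_\parallel$ is integrable. By (3.6), $\sup_{t'>t}W(t,t')\to0$ as $t\to\infty$. Since $R_x$ is unbounded at late times, this contradicts (2.6).

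(c) The first bound follows from (a), because $\hat R_\perp$ increases to $R_0$. For the second, take $t$ so large that $P\le P_0$ and $\hat R_\perp\ge R_0/2$, and put $\lambda=4P_0\geq2$.

Suppose first that $\hat R_x(2\lambda t)\ge\lambda\hat R_x(t)$ for arbitrarily large $t$. For these times, (2.6) gives $W(t,2\lambda t)\ge1/8$. In view of (3.13), we may apply (3.14) with $\Delta=\min(\tau,(2\lambda-1)t)$. This gives $\hat R_\parallel(t)\le KP_0^3t/R_0^2$.

Otherwise, along $t_n=(2\lambda)^nt_0$ with $t_0$ large, we have $\hat R_x(t_n)\le\lambda^n\hat R_x(t_0)=o(t_n)$. Then $\tau=o(t_n)$, and (3.14) with $\Delta=\tau$ gives $\hat R_\parallel(t_n)=o(t_n)$.

In both cases the claim follows, since $\liminf R_\parallel/t\le\liminf\hat R_\parallel/t$.

(d) By (3.13), the aging hypothesis forces $\tau>\eta t$. Hence $R_x\ge\xi/P_0\ge\eta\gamma\hat R_\perp t/(8P_0)$, and $\hat R_\perp\ge R_0/2$ for large $t$. ∎

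We now read off the exponents. Suppose that $R_\perp$, $R_x$ and $R_\parallel$ stay within constant factors of $t^{\alpha_y}$, $t^{\alpha_x}$ and $t^{\alpha_\parallel}$, with $\alpha_y\ge0$. This allows log-periodic oscillations. If $\xi/R_x$ is bounded, then (S) holds, and part (c) gives

$$\alpha_y=0,\qquad\alpha_x\le\alpha_\parallel\le1 .$$

With simple aging, part (d) gives

$$\alpha_y=0,\qquad\alpha_x=\alpha_\parallel=1.\tag{3.15}$$

These are the values proposed by Berthier [7].

The renormalization group argument of Ref. [6] arrives at $\alpha_x=\alpha_y+1$, which agrees with (3.15). Its value $\alpha_y=1/3$ amounts to letting interfaces drive mass transport at the rate set by the width, that is, to putting $R_\perp$ in the last factor of (3.6). The Proposition shows that in the plane the long axis appears there instead. As a result no positive transverse exponent, however small, is compatible with scaling.

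The bound (3.4) also controls departures from scaling. The width can grow only if the ratio $P$ diverges at least as fast as $\gamma^{1/3}\hat R_\perp$.

## 4. Summary

We have bounded the domain growth under shear in two models. For the sliding-layer Kawasaki model, the width obeys (2.4) at every temperature. For the sharp-interface model, the estimate (3.6) leads to $\hat R_\perp\le KP\gamma^{-1/3}$. These inequalities need no scaling hypothesis, and neither does the bound $\alpha_x\le1$ for the sharp-interface model and the zero-temperature lattice.

Under the scaling hypothesis (S), the transverse exponent vanishes in both of these cases. With simple aging in addition, the sharp-interface exponents are exactly $(1,0)$.

We have not proved (S) or simple aging from the dynamics. The proofs also do not cover the TDGL model with walls of finite thickness, hydrodynamic interactions, or three dimensions.
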